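\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\pf{\noindent\textit{Proof:} }
\def\qed{\hfill Q.E.D.\smallskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vl}{\boldsymbol{l}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vmb}{\bar{\boldsymbol{m}}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\allowdisplaybreaks

\begin{document}

\title[Sharp Lower Bound for the Bondi Energy]{A Sharp Lower Bound for the Bondi Energy of the Einstein Scalar Field Equations}
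\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the question of how much energy a large scalar field must cost, we study the Bondi energy-momentum of the Einstein massless scalar field with zero cosmological constant. Li and Zhang proved its positivity when the Bondi shear vanishes at some retarded time. With no assumption on shear, symmetry or size, we prove that
\[
m_0\geqslant\frac1{4\pi}\int_{S^2}\sup_{r\geqslant r_0} r\,F(|\Psi|)\,\dd S
\]
on any asymptotically flat outgoing null hypersurface whose section $r=r_0$ bounds a compact spacelike region. The function $F$ is explicit and optimal at every value. It reaches the black hole value $\frac12$ at the finite amplitude $a_*\approx1.59$. We also prove a Lorentz covariant form of the inequality and rigidity results.
\end{abstract}

\maketitle

\section{Introduction}

A massless scalar field coupled to gravity consists of a four-dimensional spacetime $(\mathscr L,\g)$ and a function $\Psi$ which solve
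\begin{equation}\label{esf}
R_{\mu\nu}=\nabla_\mu\Psi\nabla_\nu\Psi .
\end{equation}
The cosmological constant is zero, and the Einstein tensor $G$ obeys the dominant energy condition. The waves of an isolated system travel along outgoing null hypersurfaces $\sN_u$, labelled by a retarded time $u$. Bondi, van der Burg, Metzner and Sachs \cite{BBM,S} used $u$ and an area radius $r$ to write the metric as
\begin{equation}\label{BS}
\g=-\frac{\ee^{2\beta}V}{r}\dd u^2-2\ee^{2\beta}\dd u\,\dd r+r^2h_{AB}(\dd x^A-U^A\dd u)(\dd x^B-U^B\dd u).
\end{equation}
Here $(x^A)=(\theta,\phi)$, $\mathbf U=U^A\partial_A$ is a vector field on $S^2$, and
\[
h=\ee^{2\gamma}\cosh(2\delta)\dd\theta^2+2\sinh(2\delta)\sin\theta\,\dd\theta\,\dd\phi+\ee^{-2\gamma}\cosh(2\delta)\sin^2\theta\,\dd\phi^2
\]
has the same area element $\dd S$ as the unit round metric $q$. For large $r$ one has $\gamma\sim c/r$ and $\delta\sim d/r$, and the pair $(c,d)$ is the Bondi shear. The expansion of $V$ determines the mass aspect $\cM$, see \eqref{AF}. The Bondi energy-momentum of $\sN_u$ is
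\[
m_\nu=\frac1{4\pi}\int_{S^2}\cM\,n^\nu\,\dd S,\qquad (n^\nu)=(1,\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta),
\]
and we put $|m|=(m_1^2+m_2^2+m_3^2)^{1/2}$.

Arguments for $m_0\geqslant|m|$ go back to Schoen-Yau \cite{SY}, Horowitz-Perry \cite{HP} and Ludvigsen-Vickers \cite{LV1}. Ashtekar and Horowitz \cite{AH} argued that $m_\nu$ cannot be null. Chru\'sciel, Jezierski and \L\c{e}ski \cite{CJL} gave a complete proof of positivity for conformally compactifiable hyperboloidal data, with radiation allowed. Huang, Yau and Zhang \cite{HYZ} treated vacuum Bondi-Sachs metrics under extra conditions. For hyperboloidal data with faster decay, positivity and rigidity are proved in \cite{Sak,HJZ,HKLZ}. Li and Zhang \cite{LZ} developed the Bondi-Sachs formalism for \eqref{esf}. Their main theorem gives $m_0\geqslant|m|$ for $u\leqslant u_0$, provided that $c=d=0$ at $u=u_0$.

Known quantitative lower bounds need more geometric input. For marginally trapped surfaces there are the estimates of Ludvigsen-Vickers and Bergqvist \cite{LV2,Bq}, see also Tafel \cite{T}, and the recent preprint \cite{OA} on the Bondi Penrose inequality. For a globally smooth light cone, Chru\'sciel and Paetz \cite{CP} expressed $m_0$ as a positive integral. When the vertex is replaced by an inner boundary, their formula acquires a term with no definite sign.

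Large values of a scalar field have been studied separately. Nicolis \cite{Ni} bounded the excursion of a static, spherically symmetric field outside its source, and left the nonstatic, nonsymmetric case open. Herderschee and Wall \cite{HW} bounded excursions along null geodesics in terms of the expansion.

In this paper, we bound the Bondi energy from below by the values of $\Psi$. We need no trapped surface, vertex or symmetry. For $\alpha\geqslant0$ let
\begin{equation}\label{ae}
\mathfrak a(\alpha)=\frac{2\sqrt2\,\alpha}{\cosh\alpha},\qquad \mathfrak e(\alpha)=4\sinh^2\alpha\;\ee^{-2\alpha\tanh\alpha}.
\end{equation}
The equation $\mathfrak e(\alpha)=1$ has a single root $\alpha_*\approx0.71$. Put $a_*=\mathfrak a(\alpha_*)\approx1.59$ and define
\begin{equation}\label{F}
F(\mathfrak a(\alpha))=\tfrac12\mathfrak e(\alpha)\quad(0\leqslant\alpha\leqslant\alpha_*),\qquad F(a)=\tfrac12\quad(a\geqslant a_*).
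\end{equation}
Suppose that a section $r=r_0(\omega)$, $\omega\in S^2$, of $\sN_u$ bounds a compact spacelike hypersurface, possibly with trapped inner boundaries. We prove (Theorem \ref{main}) that
\begin{equation}\label{intro}
m_0\geqslant\frac1{8\pi}\int_{S^2}\cE\,\dd S\geqslant\frac1{8\pi}\int_{S^2}\cE_\Psi\,\dd S\geqslant\frac1{4\pi}\int_{S^2}\sup_{r\geqslant r_0}rF(|\Psi|)\,\dd S .
\end{equation}
Here $\cE(\omega)$ is an explicit functional of $\gamma,\delta,\Psi$ along the generator $\omega$. The quantity $\frac12\cE_\Psi(\omega)$ is the mass of spherically symmetric data with the profile $\Psi(\cdot,\omega)$ and a flat interior. Thus shear and angular dependence can never push the energy below the average of these masses. The function $F$ cannot be increased at any point (Theorem \ref{sharp}). If $|\Psi|\geqslant a_*$ on the sphere $r=R$, then $m_0\geqslant R/2$, just as if this sphere were a horizon.

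The theorem also gives $m_0>|m|$ unless the spacetime is flat along the hypersurfaces involved. It therefore contains the main theorem of \cite{LZ}, without the condition $c=d=0$ (Corollary \ref{all}). In view of \cite{CJL}, the new point is the sharp bound \eqref{intro} rather than positivity itself. For a light cone with regular vertex and $r_0\to0$, the first inequality of \eqref{intro} follows from \cite{CP}.

We use the spinor propagation of Ludvigsen-Vickers \cite{LV1} and the quasi-local form of Dougan-Mason \cite{DM}. The key observation is that, for a pair of such spinors, a definite part of the flux can be integrated exactly along each generator. What remains is a variational problem in one variable, which turns out to be a geodesic problem for a two-dimensional Lorentzian metric.

The sections are arranged in the following way.
In Sect. 2, we state the hypotheses and compare $\cE$ with $\cE_\Psi$.
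In Sect. 3, we solve the variational problem.
In Sect. 4, we prove monotonicity and positivity of the quasi-local form.
In Sect. 5, we compute its limit at null infinity.
In Sect. 6, we prove the lower bound, its rigidity and its sharpness.
Appendix A lists the formulas for spin-weighted functions that we need.

\section{Einstein Scalar Field Equations along Null Generators}

In this section, we fix the setting and analyse the equations along one generator.

Throughout, $(\mathscr L,\g,\Psi)$ is a smooth time-oriented solution of \eqref{esf}. The metric has the form \eqref{BS} on $I\times(R_0,\infty)\times S^2$, with $\partial_r$ future directed and with $h$, $\mathbf U$ smooth on all of $S^2$. The interval $I$ contains some $[u_0,u_0+\epsilon)$, and $\sN=\sN_{u_0}$ may be a past boundary of $\mathscr L$. Let $\mathbf c$ be the trace-free tensor with components $\left(\begin{smallmatrix}c&d\\ d&-c\end{smallmatrix}\right)$ in the frame $(\partial_\theta,\csc\theta\,\partial_\phi)$. The symbol $\Div$ refers to $q$.

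\begin{definition}
$\sN$ is asymptotically flat if, for some $0<\varepsilon\leqslant1$,
\begin{equation}\label{AF}
\begin{gathered}
h=q+\frac{2\mathbf c}{r}+O(r^{-1-\varepsilon}),\qquad \Psi=O(r^{-1}),\qquad\beta=O(r^{-2}),\\
\mathbf U=-\frac{\Div\mathbf c}{r^2}+O(r^{-2-\varepsilon}),\qquad V=r-2\cM-\Div\Div\mathbf c+O(r^{-\varepsilon})
\end{gathered}
\end{equation}
along $\sN$, where $\mathbf c$ and $\cM$ are smooth on $S^2$. The remainders must keep their order under up to two derivatives by $r\partial_r$ and angular vector fields.
\end{definition}

The expansions of \cite[Sect. 3]{LZ} have this form with $\varepsilon=1$ and the same $\cM$. We do not need the outgoing radiation condition.

\begin{definition}
A section of $\sN$ is a smooth graph $\Sigma=\{r=r_0(\omega)\}$. A filling of $\Sigma$ is a compact, connected, orientable, immersed spacelike hypersurface $M$ with $\partial M=\Sigma\sqcup\Sigma'$ such that
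\begin{enumerate}
\item along $\Sigma$, the projection of $\partial_r$ to $TM$ points out of $M$;
\item $\Sigma'$ is empty, or has nonpositive expansion for the future null normal whose projection points into $M$.
\end{enumerate}
\end{definition}

From now on $\sN$ is asymptotically flat. Put $\zeta=(\partial_\theta+\ii\csc\theta\,\partial_\phi)/\sqrt2$ and $\sigma=c+\ii d$. Since $h_r=O(r^{-2})$, there is a unique field $\hat\zeta=x\zeta+y\bar\zeta$ with
\[
\partial_r\hat\zeta=-\tfrac12h^{-1}h_r\hat\zeta,\qquad\lim_{r\to\infty}\hat\zeta=\zeta .
\]
It satisfies $h(\hat\zeta,\hat\zeta)=0$ and $h(\hat\zeta,\overline{\hat\zeta})=1$. The endomorphism $h^{-1}h_r$ is trace-free and $h$-symmetric. With $\varsigma=\frac12h_r(\hat\zeta,\hat\zeta)$, we therefore have
\begin{equation}\label{xy}
x_r=-\varsigma\bar y,\qquad y_r=-\varsigma\bar x,\qquad|x|^2-|y|^2=1,
\end{equation}
and, also after one angular derivative,
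\begin{equation}\label{xyexp}
x=1+O(r^{-2}),\qquad y=-\frac{\sigma}{r}+O(r^{-1-\varepsilon}).
\end{equation}
Taking the $q$-trace of $h^{-1}$ gives
\[
|x|^2=\kappa:=\tfrac12\big(1+\cosh(2\gamma)\cosh(2\delta)\big).
\]
We use the null tetrad
\[
\vk=\ee^{-2\beta}\partial_r,\qquad\vl=\partial_u-\frac V{2r}\partial_r+\mathbf U,\qquad\vm=\frac{\hat\zeta}{r},\qquad\vmb,
\]
for which $\g(\vk,\vl)=-1$ and $\g(\vm,\vmb)=1$.

\begin{lemma}\label{coef}
We have $\nabla_{\vk}\vk=0$, and $\nabla_{\vk}\vm$ is a multiple of $\vk$. On the spheres $\Sigma_r$ of constant $r$,
\begin{align*}
\rho&:=\g(\nabla_{\vmb}\vk,\vm)=\frac{\ee^{-2\beta}}r,&\g(\nabla_{\vm}\vk,\vm)&=\ee^{-2\beta}\varsigma,\\
\underline\rho&:=\g(\nabla_{\vm}\vl,\vmb)=\frac12\Big(\Div\mathbf U-\frac V{r^2}\Big),&
\eta:=-\g(\nabla\vk,\vl)&=-\dd\beta+\frac{r^2\ee^{-2\beta}}2h(\mathbf U_r,\cdot).
\end{align*}
\end{lemma}
\pf Since $\vk=-\nabla u$, it is geodesic and $\g(\nabla_Y\vk,Z)=\frac12(\mathcal L_{\vk}\g)(Y,Z)$. This gives the first line. It also gives $\eta$, because $[\vk,\partial_A]=2\beta_A\vk$ and $[\vk,\vl]\equiv\ee^{-2\beta}\mathbf U_r$ modulo $\vk$. The equation for $\hat\zeta$ says that $[\vk,\vm]\equiv-\nabla_{\vm}\vk$ modulo $\vk$, so $\nabla_{\vk}\vm\equiv0$. Finally, $2\underline\rho$ is the rate of change of $r^2\dd S$ along $\vl$. \qed

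The $rr$ component of \eqref{esf} is the Raychaudhuri equation
\begin{equation}\label{ray}
2\beta_r=r|\varsigma|^2+\tfrac12r\Psi_r^2,\qquad|\varsigma|^2=\gamma_r^2\cosh^2(2\delta)+\delta_r^2 ,
\end{equation}
see \cite[Sect. 2 and Appendix A]{LZ}. Hence $\ee^{2\beta}=\cA\cB$, where
\[
\cA=\exp\Big(-\frac12\int_r^\infty r'\Psi_r^2\,\dd r'\Big),\qquad\cB=\exp\Big(-\int_r^\infty r'|\varsigma|^2\,\dd r'\Big).
\]
Both factors are nondecreasing in $r$ and equal $1+O(r^{-2})$. Given a section $r=r_0(\omega)$, define two functions on $S^2$ by
\begin{align}
\cE&=r_0\big(1-\kappa\ee^{2\beta}\big)\big|_{r=r_0}+\int_{r_0}^\infty(1-\ee^{2\beta})\,\dd r,\label{E}\\
\cE_\Psi&=r_0\big(1-\cA(r_0)\big)+\int_{r_0}^\infty(1-\cA)\,\dd r=\int_{r_0}^\infty r\cA_r\,\dd r .\label{EPsi}
\end{align}

\begin{proposition}\label{gen}
On each generator,
\begin{equation}\label{Eint}
\cE=\int_{r_0}^\infty\ee^{2\beta}\Big(|y-r\varsigma\bar x|^2+\frac12r^2|x|^2\Psi_r^2\Big)\dd r\geqslant\cE_\Psi .
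\end{equation}
If $\cE=\cE_\Psi>0$ on a generator, then $x=1$ and $y=\varsigma=0$ on it for $r\geqslant r_0$.
\end{proposition}
\pf By \eqref{xy}, $\kappa=1+|y|^2$ and $\kappa_r=-2\RE(\varsigma\bar x\bar y)$. Together with \eqref{ray}, this gives
\begin{align*}
(r\kappa\cB)_r&=\cB\big(1+|y-r\varsigma\bar x|^2\big),\\
(r\kappa\ee^{2\beta})_r&=\ee^{2\beta}\big(1+|y-r\varsigma\bar x|^2+\tfrac12r^2|x|^2\Psi_r^2\big).
\end{align*}
Both $r(\kappa\cB-1)$ and $r(\kappa\ee^{2\beta}-1)$ tend to zero. Integrating the second identity proves the formula for $\cE$. Integrating the first gives
\[
\cE_0:=r_0(1-\kappa\cB)\big|_{r=r_0}+\int_{r_0}^\infty(1-\cB)\,\dd r=\int_{r_0}^\infty\cB\,|y-r\varsigma\bar x|^2\,\dd r\geqslant0 .
\]
From \eqref{E} and \eqref{EPsi},
\[
\cE-\cE_\Psi=\cA(r_0)\,\cE_0+\int_{r_0}^\infty\big(\cA-\cA(r_0)\big)(1-\cB)\,\dd r\geqslant0 .
\]

Suppose that $\cE=\cE_\Psi>0$. Then $\cA(r_0)<1$, so $\cB=1$ for large $r$. Hence $\varsigma=y=0$ for large $r$. Also $\cE_0=0$, which by \eqref{xy} means $(ry)_r=0$. So $y=0$ for all $r\geqslant r_0$, and \eqref{xy} gives $\varsigma=0$ and $x=1$. \qed

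\section{The Optimal Radial Profile}

In this section, we minimize $\cE_\Psi$ when the value of the field at $r_0$ is prescribed.

\begin{lemma}\label{Flem}
The equation $\mathfrak e=1$ has exactly one root $\alpha_*$, and $\mathfrak e(\alpha)<1$ if and only if $\alpha<\alpha_*$. The function $F$ in \eqref{F} is well defined, continuous and nondecreasing, and
\begin{equation}\label{Fbounds}
\frac{\min\{a,a_*\}^2}{2a_*^2}\leqslant F(a)\leqslant\frac{a^2}4 .
\end{equation}
\end{lemma}
\pf Differentiating \eqref{ae}, we find
\[
\mathfrak a'=\frac{2\sqrt2\,(1-\alpha\tanh\alpha)}{\cosh\alpha},\qquad\big(\sqrt{\mathfrak e}\,\big)'=\frac{\ee^{-\alpha\tanh\alpha}}{\sqrt2}\,\mathfrak a' .
\]
So $\mathfrak a$ and $\mathfrak e$ increase strictly from $0$ until $\alpha\tanh\alpha=1$, and decrease strictly afterwards. Since $\mathfrak e\to1$ as $\alpha\to\infty$, we have $\mathfrak e>1$ on the decreasing branch. The root $\alpha_*$ is therefore unique and lies on the increasing branch. On $[0,a_*]$ the function $\sqrt{2F}$ has the decreasing derivative $\ee^{-\alpha\tanh\alpha}/\sqrt2$. Concavity gives \eqref{Fbounds}. \qed

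Let $\psi\in C^1[R,\infty)$ with $\psi\to0$ and $\psi'=O(r^{-2})$. Denote by $E[\psi;R]$ the expression \eqref{EPsi} formed with $\psi$ and $R$ in place of $\Psi$ and $r_0$.

\begin{proposition}\label{radial}
We have $E[\psi;R]\geqslant2RF(|\psi(R)|)$. For each $a\geqslant0$, the infimum of $E[\psi;R]$ over smooth compactly supported $\psi$ which equal $a$ near $R$ is $2RF(a)$.
\end{proposition}
\pf By scaling, we take $R=1$. Write $E=E[\psi;1]$. If $E=0$, then $\psi=0$. If $E\geqslant1$, the inequality holds because $F\leqslant\frac12$. So assume $0<E<1$.

Define $\mu(r)$ by $\cA\cdot(r-\mu)=\cA(1)+\int_1^r\cA\,\dd r'$. Then $\mu<r$ and
\begin{equation}\label{mu}
\mu(1)=0,\qquad\mu'=\tfrac12r(r-\mu)\psi'^2,\qquad\mu(\infty)=E .
\end{equation}
Put $v=1/r$. It follows that
\[
|\psi(1)|\leqslant\int_1^\infty|\psi'|\,\dd r=\sqrt2\int\sqrt{\frac{-\dd\mu\,\dd v}{1-\mu v}} .
\]
The last integral is the length of the causal curve $(\mu(r),1/r)$, from $(0,1)$ to $(E,0)$, in the Lorentzian metric
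\begin{equation}\label{2d}
\frac{\dd\mu\,\dd v}{1-\mu v}.
\end{equation}
(Up to sign, this is the two-dimensional black hole metric of \cite{W2}.) Since $E<1$, the metric is smooth on an open rectangle containing $[0,E]\times[0,1]$. The rectangle is conformal to a causal diamond in the Minkowski plane, so it is globally hyperbolic. By the Avez-Seifert theorem \cite[Ch. 14]{O}, the maximal length of a causal curve from $(0,1)$ to $(E,0)$ is attained by a timelike geodesic.

For $\alpha>0$ and $0\leqslant s\leqslant2\alpha$, consider the curve
\begin{equation}\label{geo}
\mu=2\tanh\alpha\,\sinh s\;\ee^{-s\tanh\alpha},\qquad v=\frac{\sinh(2\alpha-s)}{\sinh(2\alpha)}\,\ee^{s\tanh\alpha}.
\end{equation}
It starts at $(0,1)$ and satisfies
\[
1-\mu v=\frac{\cosh^2(s-\alpha)}{\cosh^2\alpha},\qquad\frac{\mu_sv_s}{1-\mu v}=-\frac1{\cosh^2\alpha},\qquad\frac{v\mu_s-\mu v_s}{1-\mu v}=2\tanh\alpha .
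\]
So it has constant speed and constant inner product with the Killing field $\mu\partial_\mu-v\partial_v$. This field is independent of the velocity for $s\neq\alpha$, hence the curve is a geodesic. At $s=0$ we have $\mu_s/v_s=-4\sinh^2\alpha$. Thus \eqref{geo} exhausts the future timelike geodesics issuing from $(0,1)$.

The curve \eqref{geo} reaches $v=0$ at $s=2\alpha$, where $\mu=\mathfrak e(\alpha)$ and the length is $\mathfrak a(\alpha)/\sqrt2$. The maximizing geodesic therefore has $\mathfrak e(\alpha)=E<1$, so $\alpha<\alpha_*$. We obtain $|\psi(1)|\leqslant\mathfrak a(\alpha)$, and hence $2F(|\psi(1)|)\leqslant\mathfrak e(\alpha)=E$.

It remains to find the infimum. If $a\geqslant a_*$, let $\psi$ fall from $a$ to $0$ inside $(1,1+\epsilon)$. Then $E=\int r\cA_r\,\dd r\leqslant1+\epsilon$. If $a=\mathfrak a(\alpha)$ with $0<\alpha<\alpha_*$, set
\begin{equation}\label{jnw}
r=\frac1{v(s)},\qquad\psi=\frac{\sqrt2\,(2\alpha-s)}{\cosh\alpha}.
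\end{equation}
Then $\psi(1)=a$, and $\mu(s)$ solves the initial value problem in \eqref{mu}. So $E=\mathfrak e(\alpha)=2F(a)$. Both $E=\frac12\int r^2\cA\psi'^2\dd r$ and $\psi(1)=-\int\psi'\dd r$ are continuous functions of $\psi'\in L^2(r^2\dd r)$. We may therefore approximate $\psi'$ by functions in $C_c^\infty(1,\infty)$ with the same integral. The case $a=0$ is trivial. \qed

The profile \eqref{jnw} is that of the static solution of Fisher and Janis-Newman-Winicour \cite{Fi,JNW}, cut off at a sphere of zero Hawking mass. Its boundary value $\mathfrak a(\alpha)$ appears in \cite[(43)]{Ni}. For $a>a_*$, thin shells cost less than every solution in this family.

\section{Spinors on Null and Spacelike Hypersurfaces}

In this section, we attach a Hermitian form to each section of $\sN$. We show that it is nondecreasing along $\sN$, and nonnegative when the section has a filling. These arguments follow \cite{LV1,DM}, and the inner boundary is treated as in \cite{GHHP}. For local boundary value problems of the type used below, see also \cite{Z,Ra}.

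We use two-component spinors. They exist along $\sN$ and along any filling, because orientable three-manifolds are spin. The two spin structures agree on the sphere $\Sigma$.

Take any null tetrad, written as $\vk,\vl=(e_0\pm e_1)/\sqrt2$ and $\vm=(e_2+\ii e_3)/\sqrt2$ in a positive orthonormal frame. Let $(o,\iota)$ be a spin frame with $\vk=o\bar o$, $\vl=\iota\bar\iota$, $\vm=o\bar\iota$. Then $\nabla o=\Gamma o+\Upsilon\iota$ and $\nabla\iota=\Upsilon'o-\Gamma\iota$, where
\[
2\Gamma=-\g(\nabla\vk,\vl)+\g(\nabla\vm,\vmb),\qquad\Upsilon=\g(\nabla\vk,\vm),\qquad\Upsilon'=\g(\nabla\vl,\vmb).
\]
A spinor $\lambda=p\,o+f\iota$ defines the future null vector
\[
X_\lambda=|p|^2\vk+|f|^2\vl+p\bar f\,\vm+\bar pf\,\vmb .
\]
Its derivative is $\nabla\lambda=\Pi\,o+\Theta\,\iota$, with
\[
\Pi=\dd p+\Gamma p+\Upsilon'f,\qquad\Theta=\dd f-\Gamma f+\Upsilon p .
\]
The Nester-Witten form
\[
\Omega_\lambda=\RE\big[-\ii\big(\bar p\,\Pi\wedge\vk^\flat+\bar f\,\Theta\wedge\vl^\flat+\bar f\,\Pi\wedge\vm^\flat+\bar p\,\Theta\wedge\vmb^\flat\big)\big]
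\]
does not depend on the frame. It satisfies the standard identity \cite{N}, \cite[Ch. 9]{PR}
\begin{equation}\label{NW}
\dd\Omega_\lambda=-\ii\big(\bar\Pi\wedge\Pi\wedge\vk^\flat+\bar\Theta\wedge\Theta\wedge\vl^\flat+\bar\Theta\wedge\Pi\wedge\vm^\flat+\bar\Pi\wedge\Theta\wedge\vmb^\flat\big)+\mathcal G ,
\end{equation}
where the 3-form $\mathcal G$ obeys $\mathcal G(e_1,e_2,e_3)=\frac12G(e_0,X_\lambda)$ and $\mathcal G(\vk,e_2,e_3)=\frac12G(\vk,X_\lambda)$.

Let $\Sigma$ be a closed spacelike surface, and choose the tetrad with $\vm$ tangent to it. Put $\rho=\Upsilon(\vmb)$, $\underline\rho=\Upsilon'(\vm)$ and $\eth'_\Sigma f=\vmb(f)-\Gamma(\vmb)f$. Then $\Theta(\vmb)=\eth'_\Sigma f+\rho p$, and $\Omega_\lambda(e_2,e_3)$ is the real part of $\bar f\,\Pi(\vm)-\bar p\,\Theta(\vmb)$. Removing the divergence of the tangent field $p\bar f\vm$, we get
\begin{equation}\label{surf}
\int_\Sigma\Omega_\lambda=\int_\Sigma\Big(\underline\rho|f|^2-\rho|p|^2-2\RE\big(\bar p\,\eth'_\Sigma f\big)\Big)\dd A .
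\end{equation}
If $\rho>0$, we define
\[
Q_\Sigma(f,f')=\int_\Sigma\Big(\underline\rho\,f\bar f'+\frac1\rho\,\eth'_\Sigma f\;\overline{\eth'_\Sigma f'}\Big)\dd A,\qquad Q_\Sigma(f)=Q_\Sigma(f,f).
\]
Completing the square in \eqref{surf} gives
\begin{equation}\label{square}
\int_\Sigma\Omega_\lambda=Q_\Sigma(f)-\int_\Sigma\frac{|\Theta(\vmb)|^2}\rho\,\dd A .
\end{equation}

We return to the tetrad of Sect. 2. A change of phase of $\zeta$ changes $\vm$ by the same phase. So a smooth function $f$ of spin weight $\frac12$ on $S^2$, extended independently of $r$, defines the spinor field
\[
\lambda_f=-\rho^{-1}\big(\eth'_{\Sigma_r}f\big)\,o+f\iota
\]
along $\sN$. By Lemma \ref{coef}, $\Gamma(\vk)=\Upsilon(\vk)=0$. Hence $\lambda_f$ satisfies
\begin{equation}\label{LV}
\Theta(\vk)=\Theta(\vmb)=0 .
\end{equation}
The tetrad adapted to any other section is obtained by a null rotation about $\vk$. This fixes $o$, $f$, $\Theta$ and $\rho$, and changes $\vmb$ by a multiple of $\vk$. So \eqref{LV} persists, and $\int_\Sigma\Omega_{\lambda_f}=Q_\Sigma(f)$ for every section $\Sigma$.

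\begin{proposition}\label{mono}
For sections $\Sigma_1=\{r=r_1(\omega)\}$ and $\Sigma_2=\{r=r_2(\omega)\}$ with $r_1\leqslant r_2$,
\[
Q_{\Sigma_2}(f)-Q_{\Sigma_1}(f)=\int_{S^2}\int_{r_1}^{r_2}\Big(|\Theta(\vm)|^2+\frac12G(\vk,X_{\lambda_f})\Big)\ee^{2\beta}r^2\,\dd r\,\dd S\geqslant0 .
\]
\end{proposition}
\pf On $T\sN$ we have $\vk^\flat=0$ and, by \eqref{LV}, $\Theta=\Theta(\vm)\vmb^\flat$. Only the second term in the bracket of \eqref{NW} survives. Its contribution to $\dd\Omega_{\lambda_f}(\vk,e_2,e_3)$ is $|\Theta(\vm)|^2$. Now apply Stokes' theorem and the dominant energy condition. \qed

\begin{proposition}\label{pos}
If a section $\Sigma$ has a filling $M$, then $Q_\Sigma(f)\geqslant0$ for every $f$. If $Q_\Sigma(f)=0$, then $\lambda_f|_\Sigma$ extends to a spinor $\lambda$ which is parallel along $M$, is proportional to $o$ on $\Sigma'$, and satisfies $G(e_0,X_\lambda)=0$. Here $e_0$ is the future unit normal of $M$.
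\end{proposition}
\pf Put $|\lambda|^2=-\g(e_0,X_\lambda)$. Define Hermitian endomorphisms $\tau_j$ by $\langle\tau_j\lambda,\lambda\rangle=-\g(e_j,X_\lambda)$, and let $\mathcal D=\sum_{j=1}^3\tau_j\nabla_{e_j}$. On $M$, the identity \eqref{NW} becomes Witten's identity \cite{W1}
\[
\dd\Omega_\lambda(e_1,e_2,e_3)=\sum_j|\nabla_{e_j}\lambda|^2-|\mathcal D\lambda|^2+\frac12G(e_0,X_\lambda).
\]
Along $\partial M$, let $e_1$ be the unit conormal which points out of $M$ on $\Sigma$ and into $M$ on $\Sigma'$. Then $o$ and $\iota$ span the eigenspaces of $\tau_1$ for $-1$ and $+1$.

Consider the problem $\mathcal D\lambda=0$, with the $\iota$-component of $\lambda$ equal to $f$ on $\Sigma$ and to $0$ on $\Sigma'$. This is a local elliptic boundary value problem, because $\tau_1$ anticommutes with the symbol of the boundary Dirac operator \cite[Sect. 7]{BB}. Its index is zero. Indeed, $\ii\mathcal D$ differs from the Riemannian Dirac operator of $M$ by a term of order zero. For the latter operator, the adjoint of the condition $\tau_1\lambda=-\lambda$ is $\tau_1\lambda=\lambda$. The quaternionic structure of the spinor bundle commutes with the operator and exchanges these two conditions. So kernel and cokernel have the same dimension.

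For any solution, \eqref{surf} gives $\int_{\Sigma'}\Omega_\lambda=-\int_{\Sigma'}\rho|p|^2\dd A\geqslant0$. By \eqref{square} and Stokes' theorem,
\begin{equation}\label{wit}
Q_\Sigma(f)\geqslant\int_\Sigma\frac{|\Theta(\vmb)|^2}\rho\,\dd A+\int_M\Big(\sum_j|\nabla_{e_j}\lambda|^2+\frac12G(e_0,X_\lambda)\Big).
\end{equation}
If $f=0$, this shows that $\lambda$ is parallel and that $\rho p=\Theta(\vmb)=0$ on $\Sigma$. Hence $\lambda=0$. As the index is zero, the problem has a smooth solution for every $f$. Both assertions now follow from \eqref{wit}. \qed

\begin{lemma}\label{fill}
Suppose that the section $r=r_0(\omega)$ of $\sN_{u_0}$ has a filling.

(i) Every section $r=r_1(\omega)$ with $r_1>r_0$ has a filling.

(ii) If $u_1<u_0$ and \eqref{AF} holds uniformly for $u\in[u_1,u_0]\subset I$, then some section of $\sN_{u_1}$ has a filling.
\end{lemma}
\pf Near $\Sigma$ the filling is a graph $r=\varrho(u,\omega)$ with $u_0\leqslant u\leqslant u_0+\epsilon$. Such a graph is spacelike exactly when
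\[
Z[\varrho]:=\frac Vr+2\varrho_u+2U^A\varrho_A+\frac{\ee^{2\beta}}{r^2}h^{AB}\varrho_A\varrho_B<0 .
\]
On a spacelike graph, the projection of $\partial_r$ points towards decreasing $u$.

(i) For $0\leqslant\chi(u)\leqslant1$ we have $Z[\varrho+(r_1-r_0)\chi]\leqslant Z[\varrho]+C\chi+2(r_1-r_0)\chi'$, with $C$ independent of $\chi$. Take $\chi=\ee^{-C'(u-u_0)}\chi_0$, where $\chi_0$ is nonincreasing, $\chi_0(u_0)=1$ and $\chi_0=0$ near $u_0+\epsilon$. For large $C'$ the new graph is spacelike, and it ends on $r=r_1$.

(ii) Extend $\varrho$ smoothly to $u\geqslant u_1$, with $\varrho>R_0$. Let $\chi(u)\geqslant0$ vanish for $u\geqslant u_0$. The $r$-derivatives of the coefficients of $Z$ are bounded on $[u_1,u_0]$, so $Z[\varrho+\chi]\leqslant Z[\varrho]+C\chi+2\chi'$ with $C>0$ independent of $\chi$. Take $\chi=\Lambda\exp(-Cu-(u_0-u)^{-1})$ for $u<u_0$. Then $Z[\varrho+\chi]\leqslant Z[\varrho]-C\chi$. Since $Z[\varrho]<0$ near $u_0$, this is negative everywhere for large $\Lambda$. \qed

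\section{Asymptotic Expansions}

In this section, we compute the limit of $Q_r:=Q_{\Sigma_r}$. The operators $\eth,\eth'$ of the round sphere and the two-dimensional space $\mathbb T=\operatorname{span}\{f_+,f_-\}$ are described in Appendix A.

\begin{proposition}\label{limit}
If $f\in\mathbb T$ and $f'$ is any smooth function of spin weight $\frac12$, then
\begin{equation}\label{lim}
\lim_{r\to\infty}Q_r(f,f')=\int_{S^2}\big(\cM+\eth^2\bar\sigma\big)f\bar f'\,\dd S .
\end{equation}
In particular, $Q_r(f)\to\int_{S^2}\cM|f|^2\dd S$ for $f\in\mathbb T$.
\end{proposition}
\pf By Lemma \ref{coef} and \eqref{AF},
\[
\frac1\rho=r+O(r^{-1}),\qquad r^2\underline\rho=-\frac r2+\cM+O(r^{-\varepsilon}),\qquad\eta=\frac{\Div\mathbf c}r+O(r^{-1-\varepsilon}).
\]
The area element of $\Sigma_r$ is $r^2\dd S$, so the divergence on $\Sigma_r$ is that of $q$. Hence
\begin{equation}\label{Gam}
2\Gamma(\vm)=\eta(\vm)+\Div\vm,\qquad2\Gamma(\vmb)=\eta(\vmb)-\Div\vmb .
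\end{equation}
Insert $r\vmb=\bar x\bar\zeta+\bar y\zeta$ and use \eqref{xyexp}. Since $(\Div\mathbf c)(\bar\zeta)=\eth\bar\sigma$, we obtain for any $f$
\begin{align*}
r\,\eth'_{\Sigma_r}f&=\eth'f+\bar y\,\eth f+\frac12(\eth\bar y)f-\frac{\eth\bar\sigma}{2r}f+O(r^{-1-\varepsilon})\\
&=\eth'f-\frac1r\,\eth(\bar\sigma f)+O(r^{-1-\varepsilon}).
\end{align*}
Therefore
\begin{align*}
Q_r(f,f')={}&r\int_{S^2}\Big(\eth'f\,\overline{\eth'f'}-\frac12f\bar f'\Big)\dd S\\
&+\int_{S^2}\Big(\cM f\bar f'-\eth(\bar\sigma f)\,\eth\bar f'-\eth'f\,\eth'(\sigma\bar f')\Big)\dd S+O(r^{-\varepsilon}).
\end{align*}
Let $f\in\mathbb T$, integrate by parts and use \eqref{T}. The first integral vanishes, and so does the contribution of the last term. The middle term of the second integral gives $(\eth^2\bar\sigma)f\bar f'$. This proves \eqref{lim}. The last claim follows from $\eth^2|f|^2=0$. \qed

The shear enters $Q_r$ at the same order as the mass. It drops out of $\lim Q_r(f)$ only after integration, and this is why no condition on $c$ and $d$ is needed.

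\section{The Bondi Energy-Momentum and the Sharp Lower Bound}

In this section, we prove the main results. For $t\in\mathbb R^{3,1}$ write
\[
\langle t,m\rangle=t^0m_0-\sum_{i=1}^3t^im_i,\qquad\langle t,n\rangle=t^0-\sum_{i=1}^3t^in^i .
\]
Let $t$ be a future unit timelike vector. By Appendix A, there are $f_1,f_2\in\mathbb T$ with
\begin{equation}\label{pair}
|f_1|^2+|f_2|^2=K:=\langle t,n\rangle,\qquad f_2\,\dd f_1-f_1\,\dd f_2=\zeta^\flat/\sqrt2 .
\end{equation}
For $t=(1,0,0,0)$ we take $(f_1,f_2)=(f_+,f_-)$. Denote by $p_j$ and $\Theta_j$ the quantities belonging to $\lambda_{f_j}$, and put
\[
J=p_1f_2-p_2f_1,\qquad\xi=p_1\bar f_1+p_2\bar f_2,\qquad Y=K\vl+\frac{|\xi|^2}K\vk+\xi\vm+\bar\xi\vmb .
\]
The vector $Y$ is future null. Hence
\[
\mathscr R:=\frac1K\big|\bar f_1\Theta_1(\vm)+\bar f_2\Theta_2(\vm)\big|^2+\frac12G(\vk,Y)\geqslant0 .
\]

\begin{proposition}\label{ident}
We have $J=-\ee^{2\beta}\bar x/\sqrt2\neq0$. For every section $\Sigma=\{r=r_0(\omega)\}$,
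\[
4\pi\langle t,m\rangle=Q_\Sigma(f_1)+Q_\Sigma(f_2)+\frac12\int_{S^2}\frac{\cE}{K}\,\dd S+\int_{S^2}\int_{r_0}^\infty\mathscr R\,\ee^{2\beta}r^2\,\dd r\,\dd S .
\]
\end{proposition}
\pf The connection form $\Gamma$ cancels in the combination
\[
f_2\Theta_1-f_1\Theta_2=\zeta^\flat/\sqrt2+J\Upsilon .
\]
Evaluate this on $\vmb$. By \eqref{LV} we get $0=\bar x/(\sqrt2r)+J\rho$, which is the formula for $J$. Evaluating it on $\vm$ then gives
\[
f_2\Theta_1(\vm)-f_1\Theta_2(\vm)=\frac{y-r\varsigma\bar x}{\sqrt2\,r}.
\]
By Lagrange's identity in $\mathbb C^2$,
\begin{gather*}
K\sum_j|\Theta_j(\vm)|^2=\frac{|y-r\varsigma\bar x|^2}{2r^2}+\big|\bar f_1\Theta_1(\vm)+\bar f_2\Theta_2(\vm)\big|^2,\\
K\big(|p_1|^2+|p_2|^2\big)=|J|^2+|\xi|^2 .
\end{gather*}
The second formula shows that $\sum_jX_{\lambda_{f_j}}=K^{-1}|J|^2\vk+Y$. Also $G(\vk,\vk)=\ee^{-4\beta}\Psi_r^2$. Therefore
\begin{equation}\label{flux}
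\sum_j\Big(|\Theta_j(\vm)|^2+\frac12G(\vk,X_{\lambda_{f_j}})\Big)=\frac{|y-r\varsigma\bar x|^2+\frac12r^2|x|^2\Psi_r^2}{2Kr^2}+\mathscr R .
\end{equation}
Apply Proposition \ref{mono} between $\Sigma$ and $\Sigma_r$, and let $r\to\infty$. By Proposition \ref{limit}, $Q_r(f_1)+Q_r(f_2)\to4\pi\langle t,m\rangle$. Since $K$ does not depend on $r$, the first term on the right of \eqref{flux} is integrated by \eqref{Eint}. \qed

\begin{lemma}\label{flat}
If $M$ is a filling of $\Sigma$ and $Q_\Sigma(f_+)=Q_\Sigma(f_-)=0$, then $\Sigma'$ is empty. Moreover, the curvature tensor of $\g$ and $\dd\Psi$ vanish at every point of $M$.
\end{lemma}
\pf Proposition \ref{pos} gives two parallel spinors along $M$. They are independent on $\Sigma$ because $J\neq0$, so they are independent everywhere. Both would be proportional to $o$ on $\Sigma'$, so $\Sigma'$ is empty. The sum $X$ of their null vectors is timelike, and
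\[
0=G(e_0,X)\geqslant\frac12\big(X^0-|\vec X|\big)\sum_{\nu=0}^3(e_\nu\Psi)^2 .
\]
Hence $\dd\Psi=0$, and the Ricci tensor vanishes along $M$. The parallel spin frame gives $R(e_i,e_j)=0$ for $1\leqslant i,j\leqslant3$. The remaining components $R_{0i0j}$ then vanish because the Ricci tensor does. \qed

\begin{theorem}\label{main}
Let $(\mathscr L,\g,\Psi)$ solve \eqref{esf} and let $\sN$ be asymptotically flat. Assume that the section $\Sigma=\{r=r_0(\omega)\}$ has a filling $M$.

(i) For every future unit timelike vector $t$,
\[
\langle t,m\rangle\geqslant\frac1{8\pi}\int_{S^2}\frac{\cE\,\dd S}{\langle t,n\rangle}\geqslant\frac1{8\pi}\int_{S^2}\frac{\cE_\Psi\,\dd S}{\langle t,n\rangle}\geqslant\frac1{4\pi}\int_{S^2}\frac{\sup_{r\geqslant r_0}rF(|\Psi|)}{\langle t,n\rangle}\,\dd S .
\]
In particular, \eqref{intro} holds.

(ii) We have $m_0\geqslant|m|$. If equality holds, then $m_\nu=0$ and $\Sigma'$ is empty, and the curvature tensor, $\Psi$ and $\dd\Psi$ vanish along $M$ and along $\sN\cap\{r\geqslant r_0\}$.

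(iii) If $m_0=\frac1{8\pi}\int_{S^2}\cE_\Psi\,\dd S>0$, then $\Sigma'$ is empty, and the spacetime is flat and $\Psi$ is constant along $M$. The data on $\sN\cap\{r\geqslant r_0\}$ are spherically symmetric: $h=q$, $\mathbf U=0$, and $\Psi,\beta,V$ depend only on $r$.
\end{theorem}
\pf (i) The first inequality follows from Propositions \ref{ident} and \ref{pos}. The second is Proposition \ref{gen}. For the third, fix $\omega$ and $R\geqslant r_0(\omega)$. By \eqref{EPsi} and Proposition \ref{radial},
\[
\cE_\Psi(\omega)\geqslant\int_R^\infty r\cA_r\,\dd r=E[\Psi(\cdot,\omega);R]\geqslant2RF(|\Psi(R,\omega)|).
\]

(ii) By (i), $\langle t,m\rangle\geqslant0$ for all future timelike $t$, so $m_0\geqslant|m|$. Suppose that equality holds. Then $\langle t,m\rangle=0$ for some future null $t\neq0$. By Appendix A, $\langle t,n\rangle=|f|^2$ for some $0\neq f\in\mathbb T$. So $Q_r(f)\to0$.

For $r\geqslant\max r_0$, Propositions \ref{mono} and \ref{pos} show that $Q_r$ is positive semidefinite and nondecreasing in $r$. Hence $Q_r(f)=0$. The Cauchy-Schwarz inequality then gives $Q_r(f,f')=0$ for every $f'$. By \eqref{lim}, $(\cM+\eth^2\bar\sigma)f=0$. Since $f$ has only one zero, $\cM=-\eth^2\bar\sigma$. As $\eth^2n^\nu=0$, it follows that $m_\nu=0$.

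Now Proposition \ref{ident} gives $Q_\Sigma(f_\pm)=0$, and Lemma \ref{flat} applies to $M$. By Lemma \ref{fill} (i), it also applies to a filling of each section beyond $\Sigma$. So the curvature and $\dd\Psi$ vanish along $M$ and along $\sN\cap\{r\geqslant r_0\}$. Finally, $\Psi=0$ there because $\Psi\to0$ at infinity.

(iii) Take $t=(1,0,0,0)$. Equality forces $Q_\Sigma(f_\pm)=0$, $\mathscr R=0$ for $r\geqslant r_0$, and $\cE=\cE_\Psi$. Lemma \ref{flat} gives the statements about $M$. In particular, $\dd\Psi=0$ on $\Sigma$.

Let $\mathcal O\subset S^2$ be the nonempty open set where $\cE_\Psi>0$. Over $\mathcal O$, Proposition \ref{gen} gives $\vm=\zeta/r$ and $\varsigma=0$. By \eqref{Gam} and $\eth f_j=0$, we have $\Theta_j(\vm)=-\frac12\eta(\vm)f_j$. So $\mathscr R=0$ implies $\eta=0$. Then $\xi$ is a multiple of $\bar f_+\eth'f_++\bar f_-\eth'f_-=0$, so $Y=\vl$. Since $G(\vk,\vl)=|\vm(\Psi)|^2$, the angular derivatives of $\Psi$ vanish over $\mathcal O$.

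Together with $\Psi_r=0$ on $\Sigma$, this shows that $\cE_\Psi$ is locally constant on $\mathcal O$. It is continuous on $S^2$ and vanishes outside $\mathcal O$. Hence $\mathcal O=S^2$ and $h=q$.

Extend $\Psi$ to $r<r_0$ by its constant value on $\Sigma$. The extension is $C^1$ and has vanishing angular derivatives. So it depends only on $r$, and it is constant for $r\leqslant R:=\max r_0$. By \eqref{ray}, $\beta$ depends only on $r$. Then $\eta=0$ gives $\mathbf U_r=0$, so $\mathbf U=0$.

The flux \eqref{flux} vanishes between $\Sigma$ and $\Sigma_R$, so $Q_R(f_+)=0$. As in (ii), for every $f'$,
\[
0=Q_R(f_+,f')=\frac12\int_{S^2}\big(R\,\ee^{2\beta}-V\big)f_+\bar f'\,\dd S .
\]
Thus $V=R\,\ee^{2\beta}$ on $\Sigma_R$. The hypersurface equation for $V$ \cite[Sect. 2 and Appendix A]{LZ} now reduces to $V_r=\ee^{2\beta}$. So $V$ depends only on $r$. \qed

\begin{theorem}\label{sharp}
For all $a\geqslant0$, $R>0$ and $\epsilon>0$, there is a solution satisfying the hypotheses of Theorem \ref{main}, with constant $r_0<R$, such that $\Psi=a$ on $\Sigma_R$ and
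\[
m_0=\frac1{8\pi}\int_{S^2}\cE_\Psi\,\dd S\leqslant RF(a)+\epsilon .
\]
Hence \eqref{intro} fails if $F$ is increased at any single point.
\end{theorem}
\pf By Proposition \ref{radial}, there is a smooth compactly supported $\psi$ on $[0,\infty)$ with $\psi=a$ on $[0,R]$ and $E[\psi;R]\leqslant2RF(a)+2\epsilon$. Prescribe $\psi$ as spherically symmetric data on a future light cone $u=u_0$.

Christodoulou \cite{C} proved local existence in retarded time, for all $r\geqslant0$, whenever $(r\psi)_r$ is $C^1$ and of order $r^{-3}$ with derivative of order $r^{-4}$. Our data satisfy this. Near the centre the solution is Minkowski space with $\Psi=a$. Elsewhere it is smooth, by propagation of regularity for the reduced hyperbolic system in two variables. A small sphere $r=r_0$ on the cone bounds a flat spacelike ball, which is a filling.

On the cone we have $h=q$, $\mathbf U=0$, $\ee^{2\beta}=\cA$ and $V=\int_0^r\cA\,\dd r'$. So \eqref{AF} holds. Since $\cA$ is constant on $[0,R]$,
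\[
2m_0=\int_0^\infty(1-\cA)\,\dd r=\cE_\Psi=E[\psi;R].
\]
This proves the theorem. \qed

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the following hold.

(i) $\displaystyle\int_{S^2}\sup_{r\geqslant r_0}\,r\min\{\Psi^2,a_*^2\}\,\dd S\leqslant8\pi a_*^2\,m_0$.

(ii) If $R\geqslant\max r_0$ and $|\Psi|\geqslant a$ on $\Sigma_R$, then $m_0\geqslant RF(a)$. For $a\geqslant a_*$ this reads $m_0\geqslant\sqrt{|\Sigma_R|/16\pi}$.

(iii) If $m_0>0$, then
\[
\frac1{4\pi}\int_{S^2}\frac{\sup_{r\geqslant r_0}rF(|\Psi|)}{m_0-\sum_im_in^i}\,\dd S\leqslant1 .
\]
\end{corollary}
\pf Parts (i) and (ii) follow from \eqref{intro} and Lemma \ref{Flem}. For (iii), the vector $(m_\nu)$ is timelike by Theorem \ref{main} (ii), and we take $t$ parallel to it. \qed

On a section where $r$ is not constant, our bound involves the mean of $r$ over $S^2$. We do not claim the corresponding inequality with the area radius, which is larger.

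\begin{corollary}\label{all}
Suppose that \eqref{AF} holds locally uniformly for $u\in I$, and that some section of $\sN_{u_0}$ has a filling. Then, for each $u\in I$ with $u\leqslant u_0$, Theorem \ref{main} applies to some section of $\sN_u$. In particular, $m_0(u)\geqslant|m(u)|$.

Suppose in addition that the expansions of \cite[Sect. 3]{LZ} hold, and that $m_0(u_1)=|m(u_1)|$ for a single $u_1<u_0$. Then $m_\nu=0$ and $c_u=d_u=0$ on $[u_1,u_0]$. For each $u$ in this interval, the spacetime is flat and $\Psi=0$ along every filling of a section of $\sN_u$, and along $\sN_u$ beyond that section.
\end{corollary}
\pf The first part follows from Lemma \ref{fill} (ii). For the second, Theorem \ref{main} (ii) gives $m_0(u_1)=0$. Write $\Psi=H/r+O(r^{-2})$. The loss formula of \cite[Sect. 6]{LZ} is
\[
\frac{\dd m_0}{\dd u}=-\frac1{8\pi}\int_{S^2}\big(2c_u^2+2d_u^2+H_u^2\big)\dd S .
\]
Since $m_0\geqslant0$, it forces $m_0=0$ and $c_u=d_u=H_u=0$ on $[u_1,u_0]$. Now apply Theorem \ref{main} (ii) at each $u$. \qed

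The proof in \cite{LZ} uses a spacelike hypersurface with compact core whose end approaches $\sN_{u_0}$ from the future. Cutting it along $\sN_{u'}$, for $u'$ slightly larger than $u_0$, produces fillings which exhaust it. So Corollary \ref{all}, applied at the times $u'$, contains \cite[Theorem 6.2]{LZ}.

\section*{Appendix A: Explicit Formulas for Spin-Weighted Functions}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

A quantity has spin weight $s$ if it is multiplied by $\ee^{\ii s\chi}$ under $\zeta\mapsto\ee^{\ii\chi}\zeta$. On such quantities,
\[
\eth f=\zeta(f)-s(\Div\zeta)f,\qquad\eth'f=\bar\zeta(f)+s(\Div\bar\zeta)f,
\]
where $\Div\zeta=\cot\theta/\sqrt2$ in the frame of Sect. 2. Both $y$ and $\sigma=\mathbf c(\zeta,\zeta)$ have weight $2$, and $(\Div\mathbf c)(\bar\zeta)=\eth\bar\sigma$.

The functions
\[
f_+=\sin\frac\theta2\;\ee^{\ii\phi/2},\qquad f_-=\cos\frac\theta2\;\ee^{-\ii\phi/2}
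\]
represent smooth quantities of weight $\frac12$ on $S^2$. They satisfy $\eth f_\pm=0$ and $\eth'f_\pm=\pm\bar f_\mp/\sqrt2$. Hence every $f\in\mathbb T=\operatorname{span}\{f_+,f_-\}$ obeys
\begin{equation}\label{T}
\eth f=0,\qquad\eth'\eth'f=0,\qquad\eth\eth'f=-\tfrac12f .
\end{equation}
A nonzero $f\in\mathbb T$ vanishes at exactly one point. Moreover,
\[
2|f_\pm|^2=1\mp n^3,\qquad2f_+\bar f_-=n^1+\ii n^2,\qquad f_-\dd f_+-f_+\dd f_-=\zeta^\flat/\sqrt2 .
\]
In particular, \eqref{T} gives $\eth^2n^\nu=0$.

For $t\in\mathbb R^{3,1}$ we have
\[
\langle t,n\rangle=(f_+,f_-)\,\mathsf T\begin{pmatrix}\bar f_+\\ \bar f_-\end{pmatrix},\qquad\mathsf T=\begin{pmatrix}t^0+t^3&-t^1+\ii t^2\\-t^1-\ii t^2&t^0-t^3\end{pmatrix}.
\]
If $t$ is future unit timelike, then $\mathsf T=\mathsf L\mathsf L^*$ with $\mathsf L\in SL(2,\mathbb C)$, and $(f_1,f_2)=(f_+,f_-)\mathsf L$ satisfies \eqref{pair}. If $t\neq0$ is future null, then $\mathsf T$ is positive semidefinite of rank one, so $\langle t,n\rangle=|f|^2$ for some nonzero $f\in\mathbb T$.

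\end{document}
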